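\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bT}{\mathbb T}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fB}{\mathfrak B}
\newcommand{\mA}{\mathcal A}
\newcommand{\mW}{\mathcal W}
\newcommand{\mP}{\mathcal P}
\newcommand{\mN}{\mathcal N}
\newcommand{\Dyn}{\mathsf{Dyn}}
\newcommand{\sg}{\mathsf g}
\newcommand{\sh}{\mathsf h}
\newcommand{\rH}{\mathrm H}
\newcommand{\dH}{\hat{\mathrm H}}
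\newcommand{\dd}{\mathrm d}
\newcommand{\cc}{\mathrm c}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\cu}{curv}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\co}{co}

\title{Pure Hadamard states for quantum Abelian duality\\ on arbitrary globally hyperbolic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the C$^*$-algebra of Abelian gauge fields with discrete electric and magnetic fluxes, as described by differential cohomology. We prove that on every globally hyperbolic spacetime, in every dimension and degree, this algebra has a pure Hadamard state compatible with Abelian duality. The duality is therefore unitarily implemented in irreducible Hadamard representations. The Cauchy surface need not be compact or of finite type. We also determine the central characters in which such states occur: continuity and duality invariance of the character are necessary and sufficient. For each such character, the pure invariant Hadamard states are weak-$*$ dense among all invariant states.
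\end{abstract}

\section{Introduction}

In quantum field theory on curved spacetimes, physical states are selected by the Hadamard condition, a constraint on the wavefront set of the two-point function \cite{Rad96,SV01}. For gauge theories it is a delicate matter to meet this condition together with positivity and gauge invariance. For the Maxwell potential this was done under topological or spectral assumptions in \cite{FP03,FS15}, and on all globally hyperbolic spacetimes by Murro and Schmid \cite{MS24}. Their method has recently been extended to Yang--Mills theory linearised around a flat connection \cite{CMSS}.

In those theories the observables are labelled by a vector space. This is no longer so when both the electric and the magnetic fluxes are discrete, as Abelian duality requires. The Hamiltonian form of the resulting theory is due to Freed, Moore and Segal \cite{FMS}. Becker, Benini, Schenkel and Szabo \cite{BPhys,BMath} formulated it covariantly, also for non-compact Cauchy surfaces. The observables now form a presymplectic Abelian group, which contains elements that change the fluxes and torsion fluxes that do not commute. The duality is an isomorphism between the Weyl algebras in degrees $k$ and $m-k$, where $m$ is the dimension of spacetime.

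States for this theory were constructed by Benini, Capoferri and Dappiaggi \cite{BCD}, see also \cite{Cap}. For a compact Cauchy surface they split the observables orthogonally into one dynamical and two topological sectors. A product of three states then gives a duality compatible state, whose Hadamard two-point function they construct on ultrastatic backgrounds. As far as we know this is still the best available result; compare the survey in the introduction of \cite{CMSS}. It has three limitations. The splitting needs compactness, and it fails already on the Minkowski plane (Section \ref{sec:examples}). The state is mixed as soon as there is torsion. Finally, only the state with vanishing free fluxes is considered.

We remove all three. Our main result, Theorem \ref{thm:main}, holds on every globally hyperbolic spacetime and for all $1\le k\le m-1$. It states that pure, duality compatible Hadamard states exist. More precisely, a character of the centre carries a pure Hadamard state if and only if it is continuous, and it carries a pure invariant one if and only if it is also invariant. In the latter case these states are weak-$*$ dense among the invariant states with that character. The Hadamard condition is verified on the full algebra and for all correlation functions. The states are not canonical, and we do not claim that they are ground states.

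The main difficulty is to obtain purity and invariance together. Averaging over the duality destroys purity, and a periodic automorphism of a simple C$^*$-algebra need not admit any covariant irreducible representation, as Kishimoto showed \cite{Kis83}. We replace the orthogonal splitting by a locally finite family of field modes which escapes to spatial infinity. Half of these modes are squeezed, so that all real flux classes are detected in the representation; this gives purity. The other half serve as auxiliary systems, by means of which a pure state is made invariant on larger and larger regions. Several ingredients are taken from elsewhere: the deformation argument of \cite{FNW}, the wavefront sets of Hilbert space valued distributions \cite{SVW}, and the purification of quasifree states \cite{AM75,Ver97}. Realizing a mixture as a vector state by means of an auxiliary system is a standard device, familiar from Glimm's lemma \cite[11.2.1]{Dix}.
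\vskip 1em

Section \ref{sec:prelim} recalls the model. Section \ref{sec:modes} describes the subgroups of observables that we use and constructs the modes. In Section \ref{sec:states} we build states, first for the dynamical sector and then for the full algebra. We compare them locally, deal with duality and prove the main theorem. Three examples close the paper.

\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a connected, oriented and time-oriented globally hyperbolic spacetime of dimension $m\ge2$, and $1\le k\le m-1$. By \cite{BS05} we may write
\begin{equation}
M=\bR\times\Sigma,\qquad \sg=-\lambda^2\dd t^2+\sh_t,
\end{equation}
where $t$ increases towards the future and each $i_t:\Sigma\to\{t\}\times\Sigma$ is a Cauchy surface. We orient $\Sigma$ so that $\dd t\wedge\mathrm{vol}_\Sigma$ is positive. We use $\alpha\wedge\ast\alpha'=\sg(\alpha,\alpha')\mathrm{vol}$, so that $\ast\ast=\epsilon\doteq(-1)^{k(m-k)+1}$ in degrees $k$ and $m-k$. We put $\bT=\bR/\bZ$ and $A^{p,q}=A^p\times A^q$ for a graded group $A$.

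\subsection{Differential cohomology}

Let $\dH^p_\cc(\Sigma;\bZ)$ be the group of differential characters with compact support \cite{BMath}. It comes with homomorphisms
\[
\iota:\Omega_\cc^{p-1}(\Sigma)\to\dH^p_\cc(\Sigma;\bZ),\qquad
\cu:\dH^p_\cc(\Sigma;\bZ)\to\Omega^p_\cc(\Sigma),\qquad
\ch:\dH^p_\cc(\Sigma;\bZ)\to\rH^p_\cc(\Sigma;\bZ).
\]
We need only the following facts, none of which requires $\Sigma$ to be of finite type. The first two are in \cite[Sects.~4 and 5]{BMath} and the third is classical.
\begin{itemize}
\item[(D1)] $\cu\circ\,\iota=\dd$, and $\iota A=0$ exactly when $A$ is closed with integral class. The map $\ch$ is onto and its kernel is the image of $\iota$. The form $\cu h$ is closed and represents the image of $\ch h$ in $\rH^p_\cc(\Sigma;\bR)$.
\item[(D2)] Multiplication followed by evaluation on $[\Sigma]$ is a graded symmetric pairing $h\cdot h'\in\bT$ between degrees $p$ and $m-p$. It satisfies $\iota A\cdot h=\int_\Sigma A\wedge\cu h \bmod\bZ$.
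\item[(D3)] $\rH^p_\cc(\Sigma;\bZ)$ is countable and $\rH^p_\cc(\Sigma;\bR)=\rH^p_\cc(\Sigma;\bZ)\otimes\bR$. For open $O\subseteq\Sigma$, integration identifies $\rH^{m-1-p}(O;\bR)$ with the algebraic dual of $\rH^p_\cc(O;\bR)$.
\end{itemize}

\subsection{Configurations}

A configuration is a pair of differential characters on $M$, of degrees $k$ and $m-k$, whose curvatures are $F$ and $\ast^{-1}F$. Thus $\dd F=0=\dd\ast F$, and we call any such $k$-form a \emph{solution}. Its data at time $t$ are
$F_t\doteq(i_t^*F,\,i_t^*\ast^{-1}F)\in\Omega^{k,m-k}(\Sigma)$.
Every pair of closed forms is the datum of a unique solution, which depends continuously on it and propagates causally \cite{DL12,BPhys,BGP}.

Let $V\doteq\Omega_\cc^{k-1,m-k-1}(\Sigma)$, and let $V(O)$ consist of the elements supported in the open set $O$. For $a=(A,\tilde A)\in\Omega^{k-1,m-k-1}(\Sigma)$ and $\beta=(B,\tilde B)\in\Omega^{k,m-k}(\Sigma)$, one of which has compact support, put
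\begin{equation}
\la a,\beta\ra\doteq\int_\Sigma\tilde A\wedge B+\epsilon\,A\wedge\tilde B .
\end{equation}
Stokes' theorem gives $\la a,\dd a'\ra=-\la a',\dd a\ra$ if $a$ or $a'$ has compact support.

Potentials evolve in the temporal gauge. Given $a\in V$ and $s\in\bR$, let $F$ be the solution with $F_s=\dd a$ and set
\begin{equation}
U(t,s)a\doteq a+\int_s^t i_r^*\big(\partial_t\lrcorner F,\ \partial_t\lrcorner\ast^{-1}F\big)\,\dd r\ \in V .
\end{equation}
Then $U(t,s)U(s,r)=U(t,r)$. Regarded as a pair of forms $(A,\tilde A)$ on $M$, the family $U(t,s)a$ satisfies $\dd A=F$ and $\dd\tilde A=\ast^{-1}F$. For any solution $F'$ the form $\tilde A\wedge F'+\epsilon A\wedge\ast^{-1}F'$ is therefore closed, and
\begin{equation}\label{eq:conservation}
\la U(t,s)a,F'_t\ra=\la a,F'_s\ra .
\end{equation}

\subsection{Observables}

We describe observables by their data at $t=0$. They form the presymplectic Abelian group
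\begin{equation}
\fG=\fG^k\doteq\dH^{k,m-k}_\cc(\Sigma;\bZ),\qquad
\sigma\big((h,\tilde h),(h',\tilde h')\big)\doteq\tilde h\cdot h'-\tilde h'\cdot h .
\end{equation}
For $\Sigma$ of finite type this is the group of observables of \cite{BPhys}, and for compact $\Sigma$ it is that of \cite{BCD}. We use the same definition for every $\Sigma$. By (D2),
\begin{equation}\label{eq:sigmaiota}
\sigma(\iota a,g)=\la a,\cu g\ra\bmod\bZ,\qquad a\in V,\ g\in\fG .
\end{equation}
The \emph{dynamical sector} is the vector space $\Dyn\doteq\dd V$, with the non-degenerate antisymmetric form $\tau(\dd a,\dd a')\doteq\la a,\dd a'\ra$.

The smeared field strength corresponds to the following elements. Since $F_t$ determines $F$ pointwise, there is a pointwise linear bijection $\rho\mapsto b_\rho$, from $\Omega^k_\cc(M)$ to compactly supported smooth curves in $V$, such that $\int_MF\wedge\ast\rho=\int\la b_\rho(t),F_t\ra\,\dd t$ for all $k$-forms $F$. By \eqref{eq:conservation},
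\begin{equation}\label{eq:arho}
a_\rho\doteq\int U(0,t)\,b_\rho(t)\,\dd t\in V
\qquad\text{satisfies}\qquad
\la a_\rho,F_0\ra=\int_MF\wedge\ast\rho
\end{equation}
for all solutions $F$. By (D3), the second identity determines $a_\rho$ modulo exact forms, and so it determines $\iota a_\rho$. The map $\rho\mapsto a_\rho$ is continuous. It is onto, as one sees by taking $b_\rho(t)=f(t)U(t,0)a$ with $\int f=1$. Solutions are annihilated by $\Box=\dd\delta+\delta\dd$, hence $\dd a_{\Box\rho}=0$. If $G$ is the causal propagator of $\Box$, Stokes' theorem gives the usual commutator function \cite{DL12}, \cite[Sect.~4.2]{BCD}:
\begin{equation}\label{eq:commutator}
\tau(\dd a_\rho,\dd a_{\rho'})=\pm\int_M\rho\wedge\ast\,\dd\delta G\rho' .
\end{equation}
The sign will play no role.

\emph{Abelian duality} is the presymplectic isomorphism
\begin{equation}
\zeta:\fG^k\to\fG^{m-k},\qquad(h,\tilde h)\mapsto(\tilde h,\epsilon h).
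\end{equation}
The same formula acts on pairs of forms. It commutes with $\iota$, $\cu$, $\dd$ and $U(t,s)$, preserves $\la\cdot,\cdot\ra$, and sends $\iota a_\rho$ to $\pm\iota a_{\ast\rho}$. Define an automorphism of $\fG$ by
\begin{equation}
\theta\doteq\zeta\quad\text{if }m=2k,\qquad\theta\doteq\zeta\circ\zeta=\epsilon\,\mathrm{id}\quad\text{if }m\ne2k .
\end{equation}
It generates a cyclic group $\Gamma$ of order $1$, $2$ or $4$. From now on, \emph{invariant} means invariant under $\Gamma$.

\section{Symplectically orthogonal modes}\label{sec:modes}

We first isolate the part of $\fG$ on which states will be defined by a formula. We then split off from $\Dyn$ the modes that will control the rest of the group.

\subsection{Topologically trivial and flat observables}

Put
\[
\fT\doteq\iota V,\qquad\fN\doteq\ker\cu,\qquad\fN_0\doteq\{\iota a:\dd a=0\}=\fT\cap\fN,\qquad
\fR\doteq\{r\in\fG:2\sigma(r,\cdot)=0\}.
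\]
Note that $g\in\fT+\fN$ if and only if $\cu g\in\Dyn$. We call a subgroup of $\fG$ \emph{bounded} if it is contained in the sum of a finitely generated group and some $\iota V(O)$ with $O$ relatively compact. The curvatures of its elements are supported in a common compact set. If $\Sigma$ is compact, then $\fG$ itself is bounded.

\begin{lemma}\label{lem:structure}
We have $\sigma(\fT,\fN)=0$ and $\fR\subseteq\fN$. For every bounded subgroup $\fB$ there are a relatively compact open set $O$ and a finite subgroup $Q\subseteq\fN$ such that $\fB\cap(\fT+\fN)\subseteq\iota V(O)+Q$.
\end{lemma}
\begin{proof}
The first two claims follow from \eqref{eq:sigmaiota}. If $n\in\fN$, then $\ch n$ is torsion by (D1) and (D3). So $ln=\iota a$ for some $l\ge1$ and some closed $a$, and $n-\iota(a/l)$ has finite order. Every element of $\fT+\fN$ is thus the sum of an element of $\fT$ and a torsion element of $\fN$. If $\fB\subseteq\iota V(O_0)+\fB_0$ with $\fB_0$ finitely generated, apply this to finitely many generators of $\fB_0\cap(\fT+\fN)$.
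\end{proof}

By (D3) we may fix a basis $v_1,v_2,\dots$ of $\rH_\cc^{k-1,m-k-1}(\Sigma;\bR)$ consisting of integral classes. Let $\bT_l$ be the real span of $v_1,\dots,v_l$ modulo their integral span; if the basis is finite, the sequence $\bT_l$ is eventually constant. By (D1), $\iota$ induces compatible homomorphisms
\begin{equation}
\iota_l:\bT_l\to\fN_0 ,
\end{equation}
whose images exhaust $\fN_0$. For each $g\in\fG$ the function $\sigma(\iota_l\,\cdot\,,g)$ is continuous on the torus $\bT_l$.

\subsection{Modes escaping to infinity}\label{sec:escape}

In this subsection $\Sigma$ is non-compact. Choose an exhaustion by non-empty relatively compact open sets with $\overline{O_j}\subset O_{j+1}$. The shells $S_j\doteq O_{j+1}\setminus\overline{O_j}$ are non-empty and pairwise disjoint. Choose $f_j\in C_\cc^\infty(O_{j+1})$ equal to $1$ near $\overline{O_j}$. By (D3) there are closed forms $\alpha_1,\alpha_2,\ldots\in\Omega^{k-1,m-k-1}(\Sigma)$, with unrestricted support, such that the functionals $\la\alpha_i,\cdot\ra$ separate the points of $\rH^{k,m-k}_\cc(\Sigma;\bR)$.

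\begin{proposition}\label{prop:modes}
There are finite-dimensional, invariant, pairwise $\tau$-orthogonal subspaces $E_j\subset\Dyn$, on each of which $\tau$ is non-degenerate, with the following properties.
\begin{itemize}
\item[(a)] The elements of $E_j$ are supported in $S_j$.
\item[(b)] For odd $j$, the forms $\dd(f_j\alpha_i)$ with $i\le j$ lie in an invariant isotropic subspace $L_j\subseteq E_j$.
\item[(c)] For even $j$, the map $\dd$ is an isomorphism onto $E_j$ from a non-zero invariant subspace $\hat E_j\subset V(S_j)$, on which $\Gamma$ acts faithfully.
\end{itemize}
\end{proposition}
\begin{proof}
Let $D\subseteq\Dyn$ be an invariant subspace on which $\tau$ is non-degenerate. We claim that every finite-dimensional invariant $L\subseteq D$ lies in a finite-dimensional invariant non-degenerate subspace of $D$. Write $L=L'\oplus L''$, where $L'$ is the radical of $\tau|_L$ and $L''$ is an invariant complement. The form $\tau$ maps the orthogonal space of $L''$ in $D$ equivariantly onto the dual of $L'$. Averaging over $\Gamma$ gives an equivariant right inverse, and the sum of $L$ and its range is non-degenerate.

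Now put $D_j\doteq\{\dd a:a\in V(O_{j+1}),\ \supp\dd a\subset S_j\}$. Both $D_j$ and its subspace $\dd V(S_j)$ are non-degenerate, because a form supported in $S_j$ which annihilates $V(S_j)$ vanishes. For $j<l$ we have $\tau(D_j,D_l)=0$, because $O_{j+1}\cap S_l=\emptyset$.

For odd $j$ let $L_j\subset D_j$ be spanned by the forms $\dd(f_j\gamma\alpha_i)$ with $\gamma\in\Gamma$ and $i\le j$. It is isotropic, since for closed $\alpha$ and $\alpha'$
\[
\la f_j\alpha,\dd(f_j\alpha')\ra=\tfrac12\la\alpha,\dd(f_j^2\alpha')\ra=0 .
\]
Apply the claim to $L_j\subset D_j$. For even $j$ apply it, inside $\dd V(S_j)$, to the span of the orbit of a non-zero element $(\dd A,0)$. This orbit is free. Let $\hat E_j$ be the range of an equivariant right inverse $E_j\to V(S_j)$ of $\dd$.
\end{proof}

Let $P_j$ be the $\tau$-orthogonal projection of $\Dyn$ onto $E_j$. The coordinates of $P_j\dd a$ have the form $\la a,e\ra$ with $e\in E_j$. Hence $P_j\dd a=0$ for large $j$, uniformly for $a$ supported in a fixed compact set. In particular $P\doteq1-\sum_jP_j$ is well defined, and
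\begin{equation}\label{eq:tausplit}
\tau(x,x')=\tau(Px,Px')+\sum_j\tau(P_jx,P_jx').
\end{equation}

\section{Quantization and states}\label{sec:states}

\subsection{Quantization}

As in \cite{BPhys,BCD}, $\mA(\fG)$ is the $*$-algebra spanned by symbols $W(g)$ with
\begin{equation}
W(g)^*=W(-g),\qquad W(g)W(g')=e^{2\pi i\sigma(g,g')}\,W(g+g'),
\end{equation}
and $\mW=\mW(\fG)$ is its enveloping C$^*$-algebra \cite{MSTV}. We will often use
\begin{equation}\label{eq:ad}
W(g)^*W(g')W(g)=e^{4\pi i\sigma(g',g)}\,W(g').
\end{equation}
For any subgroup $\fB$, a state on $\mA(\fB)$ extends to a state on $\mA(\fG)$ that vanishes on $W(g)$ for $g\notin\fB$. Indeed, if $x=\sum_iW(g_i)x_i$ with $x_i\in\mA(\fB)$ and the $g_i$ in distinct cosets, the value on $x^*x$ is the sum of the values on $x_i^*x_i$. Thus $\mW(\fB)$ is a subalgebra of $\mW$.

We denote the automorphism induced by $\gamma\in\Gamma$ by the same letter. For a state $\omega$ and an element $y$ with $\omega(y^*y)=1$ we write
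\[
\omega^y\doteq\omega(y^*\,\cdot\,y),\qquad\bar\omega\doteq|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\omega\circ\gamma .
\]

By \eqref{eq:ad}, $W(g)$ is central exactly when $g\in\fR$. A \emph{central character} is a function $\chi:\fR\to U(1)$ with $\chi(r)\chi(r')=e^{2\pi i\sigma(r,r')}\chi(r+r')$. We call it \emph{continuous} if $s\mapsto\chi(\iota(sa))$ is continuous for each $a\in V$ with $\iota(\bR a)\subseteq\fR$. A state \emph{has central character $\chi$} if $\omega(W(r))=\chi(r)$ for all $r\in\fR$. Every pure state has a central character.

\begin{lemma}\label{lem:chi0}
The function $\chi_0(h,\tilde h)\doteq\exp(2\pi i\,\tilde h\cdot h)$ is a continuous invariant central character.
\end{lemma}
\begin{proof}
If $r=(h,\tilde h)\in\fR$, then $2\,\tilde h\cdot h'=2\sigma(r,(h',0))=0$ for all $h'$. For $r'=(h',\tilde h')\in\fR$ we get
$e^{2\pi i\sigma(r,r')}\chi_0(r+r')=e^{4\pi i\,\tilde h\cdot h'}\chi_0(r)\chi_0(r')=\chi_0(r)\chi_0(r')$.
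Moreover $\tilde h\cdot h$ has order at most two and $\theta$ changes it at most by a sign, so $\chi_0$ is invariant. By (D2), $\chi_0=1$ on $\fR\cap\fT\subseteq\fN_0$.
\end{proof}

Let $\mN^\pm$ be the set of null covectors $\xi$ with $\pm\xi(\partial_t)>0$. Write $W(\rho)\doteq W(\iota a_\rho)$ for the exponentiated field strength. Since our states will not be quasifree, we use the form of the Hadamard condition introduced in \cite{HR02}.

\begin{definition}
A state $\omega$ on $\mW$ is \emph{Hadamard} if $\rho\mapsto\omega(W(\rho))$ is smooth on finite-dimensional subspaces and the symmetric multilinear forms $c_n$ in the Taylor expansion
\[
\log\omega(W(s\rho))\sim\sum_{n\ge1}\frac{(is)^n}{n!}\,c_n(\rho,\dots,\rho)
\]
are distributions with the following properties. For $n\ne2$ the kernel of $c_n$ is smooth, while
\begin{equation}\label{eq:muSC}
w(\rho,\rho')\doteq c_2(\rho,\rho')-2\pi i\,\tau(\dd a_\rho,\dd a_{\rho'})
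\qquad\text{satisfies}\qquad\WF(w)\subseteq\mN^-\times\mN^+ .
\end{equation}
\end{definition}

Here $w$ and the $c_n$ with $n\neq2$ are the truncated correlation functions of the field strength. The condition is local, in the sense that it suffices to check it for test forms supported in an arbitrary relatively compact open set.

\begin{remark}
Condition \eqref{eq:muSC} implies the equality of wavefront sets used in \cite{Rad96,BCD}. The wavefront sets of $w$ and of its transpose are disjoint, so \eqref{eq:commutator} gives $\WF(w)=\WF(\dd\delta G)\cap(\mN^-\times\mN^+)$. By \cite{Few25}, the polarisation of $G$ at each point of $\WF(G)$ is spanned by the parallel propagator, which is invertible. The principal symbol of $\dd\delta$ on $k$-forms is non-zero at null covectors. Hence $\WF(\dd\delta G)=\WF(G)$.
\end{remark}

\subsection{States for the dynamical sector}

A \emph{covariance} is a real symmetric form $\mu$ on $\Dyn$ such that the sesquilinear extension of $\mu-i\tau$, antilinear in the first argument, is positive semidefinite. Then $\mu$ is positive definite, and $W(x)\mapsto e^{-\pi\mu(x,x)}$ is a quasifree state on $\mW(\Dyn)$. We call $\mu$ \emph{pure} if $\tau=\mu(\cdot,J\cdot)$ for an orthogonal complex structure $J$ on the $\mu$-completion. In that case the GNS representation $\pi_\mu$ is the irreducible Fock representation \cite{KW91}.

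Let $K_\mu$ be the canonical map from $\Dyn\otimes\bC$ to the Hilbert space defined by $\mu-i\tau$. We call $\mu$ \emph{Hadamard} if
\[
u_\mu(\rho)\doteq K_\mu\,\dd a_\rho
\]
is a Hilbert space valued distribution with $\WF(u_\mu)\subseteq\mN^+$, see \cite{SVW}. By uniform boundedness, it is equivalent to require this inclusion for every scalar distribution $(\psi,u_\mu(\cdot))$. Since $\Box u_\mu=0$, the wavefront set is contained in $\mN^+\cup\mN^-$, and the absence of $\mN^-$ propagates from a neighbourhood of a Cauchy surface to all of $M$ \cite{Den82}.

\begin{lemma}\label{lem:twopoint}
Let $\mu$ be a Hadamard covariance. The bidistribution $w_\mu(\rho,\rho')\doteq(u_\mu(\bar\rho),u_\mu(\rho'))$ has wavefront set in $\mN^-\times\mN^+$. For each $x\in\Dyn$, the distribution $\rho\mapsto\mu(x,\dd a_\rho)$ is smooth.
\end{lemma}
\begin{proof}
The Cauchy--Schwarz inequality gives $\WF(w_\mu)\subseteq(\mN^-\cup0)\times(\mN^+\cup0)$, cf.\ \cite[Prop.~2.2]{SVW}. This set meets its flip only in the zero section. So $\WF(w_\mu)$ is contained in the wavefront set of the antisymmetric part of $w_\mu$, and by \eqref{eq:commutator} in $\WF(G)$. In $\WF(G)$ both covectors are non-zero, which proves the first claim.

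The distribution $(K_\mu x,u_\mu(\rho))=\mu(x,\dd a_\rho)+i\la a_\rho,x\ra$ has wavefront set in $\mN^+$. Its imaginary part is smooth by \eqref{eq:arho}. Its real part has a wavefront set that is symmetric under $\xi\mapsto-\xi$ and contained in $\mN^+$, hence empty.
\end{proof}

\begin{proposition}\label{prop:covariance}
There is a pure, invariant Hadamard covariance $\mu$ with the following properties.
\begin{itemize}
\item[(a)] For each $g\notin\fT+\fN$ there is a sequence $a_j\in V$ with $\la a_j,\cu g\ra=1$ and $\mu(\dd a_j,\dd a_j)\to0$.
\item[(b)] If $\Sigma$ is non-compact, $x\in\Dyn$ and $\tau(E_j,x)=0$, then $\mu(E_j,x)=0$.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: an invariant Hadamard covariance.} We deform the metric as in \cite{FNW}. Choose a complete metric $\sh$ on $\Sigma$ with $\sh\ge\lambda^{-2}\sh_t$ for $-2\le t\le-1$. Choose a smooth function $0\le\vartheta(t)\le1$ which equals $0$ for $t\le-2$ and $1$ for $t\ge-1$, and put
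\[
\sg'\doteq(\vartheta\lambda^2+1-\vartheta)\big(-\dd t^2+\vartheta\lambda^{-2}\sh_t+(1-\vartheta)\sh\big).
\]
For $t\ge-2$ every $\sg'$-causal curve is $\sg$-causal. For $t\le-2$ the metric is $-\dd t^2+\sh$, with $\sh$ complete. Hence all slices are Cauchy surfaces for $\sg'$. We write $U'$, $b'_\rho$ and $a'_\rho$ for the objects associated with $\sg'$.

Define a first-order operator $X$ on $V$ by $(a,Xa')=\la a,\dd a'\ra$, where $(\cdot,\cdot)$ is the $L^2$-product of $\sh$. It is real and formally skew-adjoint, and its components are $\pm\ast_\Sigma\dd$. Since $\sh$ is complete, $Y\doteq-iX$ is essentially self-adjoint \cite{Che73}.

Let $a(t)=(A,\tilde A)$ evolve by $U'$ in the region $t\le-2$, and let $F$ be its field strength. For $c=(C,\tilde C)\in V$ we have
\[
\dd t\wedge\tilde C\wedge F=-\sh(\tilde C,\partial_t\tilde A)\,\mathrm{vol},\qquad
\epsilon\,\dd t\wedge C\wedge\ast^{-1}F=-\sh(C,\partial_tA)\,\mathrm{vol}.
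\]
Thus $\la c,\dd a\ra=-(c,\partial_ta)$, that is $\partial_ta=-Xa$. So $U'(t,s)=e^{-i(t-s)Y}$ in this region. Set
\[
\mu_0(\dd a,\dd a')\doteq\big(U'(-2,0)a,\ |Y|\,U'(-2,0)a'\big).
\]
This is well defined, because closed forms are fixed by $U'$ and annihilated by $Y$. It is invariant, because $\theta$ is orthogonal and commutes with $X$ and $U'$. By \eqref{eq:conservation}, $U'$ preserves $\tau$. Hence $\mu_0-i\tau$ is given by the same formula with $|Y|+Y\ge0$ in place of $|Y|$, and $\mu_0$ is a covariance.

Let $K\doteq(|Y|+Y)^{1/2}$ and $u'(\rho)\doteq KU'(-2,0)a'_\rho$. Since $\|Ka\|^2\le2\|a\|\|Xa\|$, this is a distribution. It solves the wave equation of $\sg'$. For $\rho$ supported in $t<-2$,
\[
u'(\rho)=\int e^{i(t+2)Y}Kb'_\rho(t)\,\dd t .
\]
Take $\rho=e^{-i\xi\cdot x}\rho_0$ in a product chart, with $\xi_0\doteq\xi(\partial_t)<0$. On the closure of the range of $K$ we have $Y-\xi_0\ge|\xi_0|$. Integrating by parts $N$ times in $t$ gives $\|u'(\rho)\|\le C_N|\xi_0|^{-N}(1+|\xi|)$. So $\WF(u')\subseteq\mN^+$ for $t<-2$, and by propagation everywhere. For $t>-1$ the distribution $u'$ coincides with $u_{\mu_0}$ up to an isometry. A second propagation, now for $\sg$, shows that $\mu_0$ is Hadamard.

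\emph{Step 2: squeezing.} If $\Sigma$ is compact, put $\mu_1\doteq\mu_0$. Otherwise take $E_j$ and $L_j$ from Proposition \ref{prop:modes}, with $L_j\doteq0$ for even $j$. Fix an invariant Euclidean norm on $E_j$. For $x\in L_j$ and $x'$ in its Euclidean complement set
\[
\mu_j'(x+x',x+x')\doteq\eta_j|x|^2+C_j|x'|^2 .
\]
As $L_j$ is isotropic, $\mu_j'$ is a covariance on $E_j$ for any $\eta_j>0$, once $C_j$ is large enough. For odd $j$ choose $\eta_j$ so that $\mu_j'(x,x)\le1/j$ for $x=\dd(f_j\alpha_i)$ and all $i\le j$. By \eqref{eq:tausplit},
\[
\mu_1(x,x')\doteq\mu_0(Px,Px')+\sum_j\mu_j'(P_jx,P_jx')
\]
is an invariant covariance, and we may take $K_{\mu_1}=K_{\mu_0}P\oplus\bigoplus_jK_{\mu_j'}P_j$. Each map $\rho\mapsto P_j\dd a_\rho$ has a smooth kernel by \eqref{eq:arho}, and locally only finitely many of them are non-zero. Thus $u_{\mu_1}$ differs from $u_{\mu_0}\oplus0$ by a smooth term, and $\mu_1$ is Hadamard.

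Clearly $\mu_1$ satisfies (b). If $g\notin\fT+\fN$, the class of $\cu g$ in $\rH_\cc^{k,m-k}(\Sigma;\bR)$ is non-zero. For compact $\Sigma$, (D3) gives a closed $a\in V$ with $\la a,\cu g\ra=1$, and (a) holds with $a_j=a$. For non-compact $\Sigma$ choose $i$ with $\la\alpha_i,\cu g\ra\ne0$, and take $a_j=f_j\alpha_i/\la\alpha_i,\cu g\ra$ for large odd $j$.

\emph{Step 3: purification.} On the $\mu_1$-completion of $\Dyn$ write $\tau=\mu_1(\cdot,S\cdot)$, where $S^*=-S$ and $\|S\|\le1$. Following \cite{AM75,Ver97}, put $\mu\doteq\mu_1(\cdot,|S|\cdot)$. Then
\[
0\le\mu-i\tau\le\mu_1-i\tau .
\]
So $\mu$ is a covariance, it inherits (a), and $K_\mu$ is the composition of $K_{\mu_1}$ with a contraction. In particular $\mu$ is Hadamard. The polar decomposition $S=J|S|$ shows that $\mu$ is pure. The operator $S$ commutes with $\Gamma$ and is reduced by each $E_j$, so invariance and (b) persist.
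\end{proof}

We fix such a covariance $\mu$ for the rest of the paper.

\subsection{States for the full algebra}

A \emph{datum} is a pair $(\beta,\nu)$, where $\beta\in\Omega^{k,m-k}(\Sigma)$ is closed and $\nu$ is a state on $\mW(\fN)$ with
\begin{equation}\label{eq:datum}
\nu(W(\iota a))=e^{2\pi i\la a,\beta\ra}\qquad\text{for all closed }a\in V .
\end{equation}
It has central character $\chi$ if $\nu(W(r))=\chi(r)$ for $r\in\fR$. To a datum we associate the functional
\begin{equation}\label{eq:state}
\omega_{\beta,\nu}(W(g))\doteq
\begin{cases}
e^{2\pi i\la a,\beta\ra-\pi\mu(\dd a,\dd a)}\,\nu(W(n))&\text{if }g=\iota a+n,\ a\in V,\ n\in\fN,\\
0&\text{if }g\notin\fT+\fN .
\end{cases}
\end{equation}

\begin{proposition}\label{prop:states}
Formula \eqref{eq:state} defines a state $\omega=\omega_{\beta,\nu}$ on $\mW$. It is pure if $\nu$ is pure. For every $y\in\mA(\fG)$ with $\omega(y^*y)=1$, the state $\omega^y$ is Hadamard.
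\end{proposition}
\begin{proof}
Let $\pi_\nu$ be the GNS representation of $\nu$. The algebra $\mW(\fN_0)$ is central in $\mW(\fN)$, so by \eqref{eq:datum} it acts in $\pi_\nu$ by scalars. Since $\sigma(\fT,\fN)=0$, it follows that
\[
W(\iota a+n)\mapsto e^{2\pi i\la a,\beta\ra}\,\pi_\mu(W(\dd a))\otimes\pi_\nu(W(n))
\]
is a well-defined representation of $\mW(\fT+\fN)$. The first line of \eqref{eq:state} is a vector state of this representation, and $\omega$ is its extension by zero.

If $\nu$ is pure, the representation is irreducible, so $\omega$ is pure on $\mW(\fT+\fN)$. To see that $\omega$ is pure on $\mW$, it suffices to show that this restriction has only one extension to a state. Let $\psi$ be an extension and let $g\notin\fT+\fN$. Take $a_j$ from Proposition \ref{prop:covariance}(a) and put $z_j\doteq W(\iota a_j/4)$. Then $|\psi(z_j)|\to1$. So $z_j-\psi(z_j)$ tends to zero on the GNS vector of $\psi$, and $\psi(z_j^*W(g)z_j)\to\psi(W(g))$. But $z_j^*W(g)z_j=-W(g)$ by \eqref{eq:ad}. Hence $\psi(W(g))=0$.

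For the last claim, consider $\omega(W(g)^*W(\rho)W(g'))$. It vanishes unless $g'-g=\iota a'+n$ with $n\in\fN$. In that case it is a constant multiple of
\[
\exp\big(-\pi\mu(\dd a_\rho,\dd a_\rho)-2\pi\mu(\dd a',\dd a_\rho)+2\pi i\la a_\rho,\beta+\cu(g+g')\ra\big).
\]
By \eqref{eq:arho} and Lemma \ref{lem:twopoint}, the last two terms in the exponent are linear functionals of $\rho$ with smooth kernels. Therefore
\begin{equation}\label{eq:charfun}
\omega^y(W(\rho))=e^{-\pi\mu(\dd a_\rho,\dd a_\rho)}\sum_{i=1}^N\kappa_i\,e^{\ell_i(\rho)},\qquad\sum_i\kappa_i=1,
\end{equation}
with complex linear functionals $\ell_i$ that have smooth kernels. The Taylor coefficients of the logarithm of the sum are polynomials in the $\ell_i(\rho)$. So $c_n$ is smooth for $n\ne2$, and $w-2\pi w_\mu$ is smooth. Lemma \ref{lem:twopoint} gives \eqref{eq:muSC}.
\end{proof}

\begin{remark}
Let $M$ be ultrastatic with compact $\Sigma$, and let $\mu$ be the covariance of the ground state. Take $\beta=0$, and let $\nu(W(n))$ be $1$ for $n\in\fN_0$ and $0$ otherwise. Then \eqref{eq:state} is the state of \cite{BCD}. In particular, that state does not depend on the splittings used to define it.
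\end{remark}

\begin{lemma}\label{lem:datum}
For every continuous central character $\chi$ there is a datum $(\beta,\nu)$ with central character $\chi$ and with $\nu$ pure.
\end{lemma}
\begin{proof}
The subgroup $R_l\doteq\iota_l^{-1}(\fR)$ is closed in $\bT_l$. Since $\sigma$ vanishes on $\fN_0$, the function $\chi\circ\iota_l$ is an ordinary character of $R_l$. It is continuous on one-parameter subgroups, hence continuous. Suppose it has been extended to a continuous character of $\bT_l$. Together with $\chi\circ\iota_{l+1}$, this extension defines a continuous character of the compact group $\bT_l+R_{l+1}$, which extends further to $\bT_{l+1}$.

By induction and (D3) we obtain a closed $\beta$ such that $e^{2\pi i\la a,\beta\ra}=\chi(\iota a)$ whenever $\iota a\in\fR$. Then $W(\iota a+r)\mapsto e^{2\pi i\la a,\beta\ra}\chi(r)$, for closed $a$ and $r\in\fR$, is a well-defined character of the commutative algebra $\mW(\fN_0+\fR)$. Extend it to a pure state $\nu$ of $\mW(\fN)$.
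\end{proof}

\subsection{Local comparison of states}

Two states of the form \eqref{eq:state} with the same central character may be disjoint. On a bounded subgroup, however, each is obtained exactly from the other by finitely many algebraic operations.

\begin{proposition}\label{prop:local}
Let $(\beta,\nu)$ and $(\beta',\nu')$ be data with the same central character $\chi$, and let $\fB$ be a bounded subgroup. On $\mW(\fB)$, the state $\omega_{\beta',\nu'}$ is a finite convex combination of states $\omega_{\beta,\nu}^{\,y}$ with $y\in\mA(\fG)$.
\end{proposition}
\begin{proof}
Take $O$ and $Q$ from Lemma \ref{lem:structure}. On $\mW(\fB)$, the state \eqref{eq:state} depends only on $\beta|_O$ and on the restriction of $\nu$ to the finite-dimensional algebra $\mW(Q)$. It is affine in the latter.

We will use two operations on data, both of which preserve the central character. For $z\in\mW(Q)$ with $\nu(z^*z)=1$, and for $g\in\fG$, \eqref{eq:state} and \eqref{eq:ad} give
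\begin{equation}\label{eq:moves}
\omega_{\beta,\nu}^{\,z}=\omega_{\beta,\nu^z},\qquad
\omega_{\beta,\nu}^{\,W(g)}=\omega_{\beta+2\cu g,\;\nu_g},\qquad
\nu_g(W(n))\doteq e^{4\pi i\sigma(n,g)}\,\nu(W(n)).
\end{equation}
The first operation does not change $\nu$ on $\mW(\fN_0)$.

Choose minimal projections of $\mW(Q)$ which sum to $1$ and diagonalize $\nu'|_{\mW(Q)}$. Compressing by them reduces the claim to the case where $\nu'$ is pure on $\mW(Q)$. By the first operation, with $z$ a multiple of a minimal projection, we may assume that $\nu$ is pure on $\mW(Q)$ too. We now transform $(\beta,\nu)$ by the operations \eqref{eq:moves} until it agrees with $(\beta',\nu')$ on $O$ and on $\mW(Q)$.

Let $O'\supseteq\overline O$ be the interior of a compact domain with smooth boundary, with $O'=\Sigma$ if $\Sigma$ is compact. Its compactly supported cohomology is finite-dimensional. So there is $l$ such that the classes of all closed elements of $V(O')$ lie in the span of $v_1,\dots,v_l$. Let $Q_0\doteq\{q\in Q:2\sigma(q,Q)=0\}$, so that $\mW(Q_0)$ is the centre of $\mW(Q)$. Consider the compact group $C\doteq\bT_l\times Q_0$ and its natural homomorphism $p:C\to\fN$.

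Both $\nu$ and $\nu'$ are multiplicative on $\mW(\fN_0+Q_0)$. Hence
\[
c\mapsto\nu'(W(pc))\,/\,\nu(W(pc))
\]
is a continuous character of $C$, and it is trivial on $p^{-1}(\fR)$. The characters $c\mapsto e^{4\pi i\sigma(pc,g)}$, with $g\in\fG$, form a subgroup of the discrete dual of $C$. Its annihilator is $p^{-1}(\fR)$, by the definition of $\fR$. By Pontryagin duality, this subgroup contains every continuous character that is trivial on $p^{-1}(\fR)$. After the second operation we may therefore assume that $\nu=\nu'$ on $\mW(pC)$.

Now $\nu$ and $\nu'$ are pure states of $\mW(Q)$ which agree on its centre. The first operation, with a suitable unitary $z$, makes them equal on $\mW(Q)$.

Finally, by \eqref{eq:datum} and the choice of $l$, we have $\la a,\beta'-\beta\ra\in\bZ$ for all closed $a\in V(O')$. By scaling, these numbers vanish. So $\beta'-\beta$ is exact on $O'$, by (D3). Cutting off a primitive, we find $a_0\in V$ with $\beta'-\beta=2\,\dd a_0$ on $O$. The second operation with $g=\iota a_0$ corrects $\beta$ on $O$ and leaves $\nu$ unchanged.
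\end{proof}

\subsection{Duality invariant pure states}\label{sec:invariant}

Let $\chi$ be a continuous invariant central character, and let $(\beta,\nu)$ be as in Lemma \ref{lem:datum}. Put $\omega_0\doteq\omega_{\beta,\nu}$, and let $(\mathscr H,\pi,\Omega)$ be its GNS triple, which is irreducible. Define
\[
\mP\doteq\{\omega_0^y:y\in\mA(\fG),\ \omega_0(y^*y)=1\},
\]
and let $\co\mP$ be the set of finite convex combinations. By Proposition \ref{prop:states}, $\mP$ consists of pure Hadamard states with central character $\chi$.

\begin{lemma}\label{lem:coP}
\begin{itemize}
\item[(a)] Let $\varphi\in\co\mP$, $\gamma\in\Gamma$, and let $\fB$ be bounded. Then $\varphi\circ\gamma$, and hence also $\bar\varphi$, agrees on $\mW(\fB)$ with an element of $\co\mP$.
\item[(b)] The set $\co\mP$ is weak-$*$ dense among the states with central character $\chi$.
\end{itemize}
\end{lemma}
\begin{proof}
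(a) Since $\mu$ and $\chi$ are invariant, $\omega_0\circ\gamma=\omega_{\gamma^{-1}\beta,\,\nu\circ\gamma}$ comes from a datum with central character $\chi$. Moreover $\omega_0^y\circ\gamma=(\omega_0\circ\gamma)^{\gamma^{-1}y}$. Apply Proposition \ref{prop:local} to the group generated by $\fB$ and the finitely many group elements that occur in $\gamma^{-1}y$.

(b) Let $I$ be the closed ideal generated by the elements $W(r)-\chi(r)$, $r\in\fR$. The states with central character $\chi$ vanish on $I$. The quotient $\mW/I$ is generated by a projective representation of $\fG/\fR$ whose commutator $e^{4\pi i\sigma}$ is non-degenerate. Such a C$^*$-algebra is simple \cite{Sla72}, so $\ker\pi=I$. Every state vanishing on $\ker\pi$ is a weak-$*$ limit of convex combinations of vector states of $\pi$ \cite[3.4.1]{Dix}, and $\pi(\mA(\fG))\Omega$ is dense in $\mathscr H$.
\end{proof}

We say that a subspace $V'\subseteq V$ is \emph{decoupled} from a subgroup $\fB$ if, for all $e\in V'$,
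\[
\la e,\cu g\ra=0\quad\text{for }g\in\fB,\qquad\mu(\dd e,\cu g)=0\quad\text{for }g\in\fB\cap(\fT+\fN).
\]

\begin{lemma}\label{lem:mixing}
Let $V'$ be decoupled from $\fB$. Let $\varphi=\sum_ip_i\,\omega_0^{y_i}\in\co\mP$ with $y_i\in\mA(\fB)$, and let $z_i\in\mA(\iota V')$ satisfy $\omega_0(z_i^*z_l)=\delta_{il}$. Then $y\doteq\sum_i\sqrt{p_i}\,z_iy_i$ satisfies $\omega_0^y=\varphi$ on $\mW(\fB)$. Such $z_i$ exist whenever $\dd V'\ne0$.
\end{lemma}
\begin{proof}
The algebras $\mW(\fB)$ and $\mA(\iota V')$ commute. By \eqref{eq:state}, $\omega_0(xz)=\omega_0(x)\,\omega_0(z)$ for $x$ in the first and $z$ in the second. Hence, for $x\in\mW(\fB)$,
\[
\omega_0(y^*xy)=\sum_{i,l}\sqrt{p_ip_l}\;\omega_0(y_i^*xy_l)\,\omega_0(z_i^*z_l)=\varphi(x).
\]
Vectors $\pi(W(\iota e))\Omega$ with distinct $\dd e$ are, up to phases, distinct coherent vectors in a Fock space. They are therefore linearly independent, and the Gram--Schmidt procedure gives the $z_i$.
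\end{proof}

For non-compact $\Sigma$ we need one adjustment of $\beta$, which we assume made before $\mP$ is defined.

\begin{lemma}\label{lem:disjoint}
If $\Sigma$ is non-compact, $\beta$ can be chosen so that the representations $\pi\circ\gamma$, $\gamma\in\Gamma$, are pairwise inequivalent.
\end{lemma}
\begin{proof}
We may assume that $\Gamma$ is non-trivial. To each even $j$ assign $\gamma_j\in\Gamma\setminus\{1\}$, in such a way that each value occurs infinitely often. Choose $e_j\in\hat E_j$ with $\gamma_je_j\ne e_j$ and $\mu(\dd e_j,\dd e_j)\le1/j$. Adding to $\beta$ a locally finite sum of elements of the $E_j$ does not affect \eqref{eq:datum}. Since $\tau$ is non-degenerate on each $E_j$, we can arrange in this way that $\la\gamma_je_j-e_j,\beta\ra=\frac12$ for all even $j$.

Put $\kappa_j\doteq e^{2\pi i\la e_j,\beta\ra}$. By \eqref{eq:state}, both
\[
\pi(W(\iota e_j))-\kappa_j\qquad\text{and}\qquad\pi(W(\iota\gamma_je_j))+\kappa_j
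\]
tend to zero on $\Omega$. They are uniformly bounded and commute with any fixed $\pi(W(g))$ for large $j$, so they tend to zero strongly. Suppose that $\pi\circ\gamma$ were equivalent to $\pi$ for some $\gamma\neq1$. Conjugating the first sequence by the intertwiner would give $\pi(W(\iota\gamma e_j))-\kappa_j\to0$ strongly. This contradicts the second limit along the indices with $\gamma_j=\gamma$.
\end{proof}

\begin{proposition}\label{prop:invariant}
Let $\varphi\in\co\mP$ and let $S\subset\fG$ be finite. There is a pure, invariant Hadamard state $\omega$ with central character $\chi$ such that $\omega(W(g))=\bar\varphi(W(g))$ for all $g\in S$.
\end{proposition}
\begin{proof}
\emph{Compact $\Sigma$.} Here $\fG$ is bounded, so $\omega_0\circ\theta\in\co\mP$ by Lemma \ref{lem:coP}(a). Being pure, this state equals $\omega_0^{y_0}$ for a single $y_0\in\mA(\fG)$. The formula
\[
\Theta\,\pi(x)\Omega\doteq\pi(\theta^{-1}(x)\,y_0)\Omega
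\]
defines an isometry with $\Theta\,\pi(x)=\pi(\theta^{-1}x)\,\Theta$. By irreducibility $\Theta$ is unitary and $\Theta^{|\Gamma|}$ is a scalar. Multiplying $\Theta$ by a phase, we may assume $\Theta^{|\Gamma|}=1$.

The subspace $\pi(\mA(\fG))\Omega$ is preserved by $\Theta$, and hence by its spectral projections. Decomposing vectors accordingly gives $\bar\varphi=\sum_ip_i\,\omega_0^{y_i}$, where each $\pi(y_i)\Omega$ is an eigenvector of $\Theta$, say with eigenvalue $\kappa_i$.

Let $\fB$ be generated by $S$ and the group elements that occur in the $y_i$. Since $\fB$ is finitely generated, decoupling from $\fB$ amounts to finitely many linear conditions. So there is an invariant subspace $V'\subseteq V$ of finite codimension which is decoupled from $\fB$ and satisfies $\la V',\beta\ra=0$. On $\mA(\iota V')$ the state $\omega_0$ is invariant. For $\gamma\ne1$ the operator $\gamma-1$ has infinite rank on $\Dyn$. Hence there is $e\in V'$ such that $\dd e$ is non-zero and has a free orbit.

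The span of the elements $W(\iota(s\gamma e))$, with $s>0$ and $\gamma\in\Gamma$, consists of infinitely many copies of the regular representation of $\Gamma$. On it, $\omega_0(z^*z')$ is an invariant form, which is positive definite by the linear independence of coherent vectors. We can therefore choose orthonormal $z_i$ in this span with $\theta z_i=\kappa_iz_i$. Each vector $\pi(z_iy_i)\Omega$ is then fixed by $\Theta$. So the state $\omega\doteq\omega_0^y\in\mP$ of Lemma \ref{lem:mixing} is invariant, and it agrees with $\bar\varphi$ on $\mW(\fB)$.

\emph{Non-compact $\Sigma$.} Choose representatives $g_1,g_2,\dots$ of the countable group $\fG/\fT$. Let $\fG_j$ be generated by $\iota V(O_j)$ and the orbits of $g_1,\dots,g_j$, and put $\mW_j\doteq\mW(\fG_j)$. These subgroups are bounded, invariant and increasing, and they exhaust $\fG$. We first make two observations.

\emph{(1) For each $\varphi\in\co\mP$ and each $j$ there is $\varphi'\in\mP$ with $\varphi'=\bar\varphi$ on $\mW_j$.}
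By Lemma \ref{lem:coP}(a), $\bar\varphi$ agrees on $\mW_j$ with some $\sum_ip_i\,\omega_0^{y_i}$. Choose $j'\ge j$ such that all $y_i$ lie in $\mA(\fG_{j'})$. For large even $l$, the shell $S_l$ misses the supports of all curvatures in $\fG_{j'}$. Then $\hat E_l$ is decoupled from $\fG_{j'}$, by Proposition \ref{prop:covariance}(b), and Lemma \ref{lem:mixing} applies.

\emph{(2) Let $\varphi'\in\mP$ be invariant on $\mW_j$, let $Z\subset\mW_j$ be finite and let $\varepsilon>0$. There is $j'>j$ with the following property. If a state $\omega$ agrees with $\overline{\varphi'}$ on $\mW_{j'}$ and $0\le\psi\le\omega$, then}
\begin{equation}\label{eq:almostpure}
|\psi(x)-\psi(1)\,\omega(x)|<\varepsilon\qquad\text{for all }x\in Z .
\end{equation}
Otherwise there is a counterexample for every $j'$. By weak-$*$ compactness we obtain a functional $0\le\psi\le\overline{\varphi'}$ and some $x\in Z$ with $|\psi(x)-\psi(1)\overline{\varphi'}(x)|\ge\varepsilon$. By Lemma \ref{lem:disjoint}, the pure states $\varphi'\circ\gamma$ are pairwise inequivalent. So $\psi$ is a linear combination of them. They all agree with $\overline{\varphi'}$ on $\mW_j$, hence $\psi(x)=\psi(1)\overline{\varphi'}(x)$. This is a contradiction.

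Fix a countable, sequentially dense set of test forms $\rho$. Enumerate the operators $W(g_i+\iota a_\rho)$, with $\rho$ in this set, as $x_1,x_2,\dots$. Put $\varphi_0\doteq\varphi$ and choose $j_0$ with $S\subset\fG_{j_0}$. Given $\varphi_s$ and $j_s$, use (1) to find $\varphi_{s+1}\in\mP$ with $\varphi_{s+1}=\bar\varphi_s$ on $\mW_{j_s}$. This state is invariant on $\mW_{j_s}$. Let $j_{s+1}>j_s$ be given by (2) for $\varphi_{s+1}$, the set $Z=\{x_1,\dots,x_s\}\cap\mW_{j_s}$ and $\varepsilon=1/(s+1)$.

Since $\bar\varphi_{s+1}=\bar\varphi_s$ on $\mW_{j_s}$, there is a state $\omega$ on $\mW$ with
\[
\omega=\bar\varphi_s=\varphi_{s+1}\quad\text{on }\mW_{j_s},\qquad s=0,1,2,\dots
\]
It is invariant, has central character $\chi$ and takes the prescribed values on $S$. If $\rho$ ranges over the test forms supported in a fixed compact set, then $W(\rho)$ stays in a single $\mW_{j_s}$. There $\omega$ agrees with an element of $\mP$, so $\omega$ is Hadamard.

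It remains to prove purity. Let $0\le\psi\le\omega$. By \eqref{eq:almostpure}, $\psi(x_i)=\psi(1)\,\omega(x_i)$ for all $i$. Every $g\in\fG$ has the form $g_i+\iota a_\rho$. Choose $\rho_n\to\rho$ in the countable set and put $d_n\doteq W(g_i+\iota a_{\rho_n})-W(g)$. The Weyl relations, \eqref{eq:sigmaiota} and \eqref{eq:charfun} give $\omega(d_n^*d_n)\to0$. By the Cauchy--Schwarz inequality, $\psi(d_n)\to0$ and $\omega(d_n)\to0$. So $\psi(W(g))=\psi(1)\,\omega(W(g))$ for all $g$, and $\omega$ is pure.
\end{proof}

We can now collect our results. We write $\mW(\zeta):\mW(\fG^k)\to\mW(\fG^{m-k})$ for the isomorphism induced by duality.

\begin{theorem}\label{thm:main}
Let $M$ be any globally hyperbolic spacetime of dimension $m\ge2$. Let $1\le k\le m-1$, and let $\chi$ be a central character of $\mW(\fG^k)$.
\begin{itemize}
\item[(i)] There is a Hadamard state with central character $\chi$ if and only if $\chi$ is continuous. In that case there is a pure one.
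\item[(ii)] There is a pure, $\theta$-invariant Hadamard state with central character $\chi$ if and only if $\chi$ is continuous and $\chi\circ\theta=\chi$. In that case such states are weak-$*$ dense among all $\theta$-invariant states with central character $\chi$.
\item[(iii)] There are pure Hadamard states $\omega^k$ on $\mW(\fG^k)$, for $1\le k\le m-1$, such that
\[
\omega^{m-k}\circ\mW(\zeta)=\omega^k\qquad\text{for all }k .
\]
Abelian duality is implemented by unitary operators between their irreducible GNS representations. For $m=2k$ the operator acts on a single Hilbert space and fixes the cyclic vector.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Every $a\in V$ is of the form $a_\rho$. So $s\mapsto\omega(W(\iota(sa)))$ is smooth for a Hadamard state, and continuity of $\chi$ is necessary. It is sufficient by Lemma \ref{lem:datum} and Proposition \ref{prop:states}.

(ii) The conditions are clearly necessary, and Proposition \ref{prop:invariant} shows that they are sufficient. Let $\psi$ be an invariant state with central character $\chi$, and let $S\subset\fG$ be finite. By Lemma \ref{lem:coP}(b), some $\varphi\in\co\mP$ is as close as we like to $\psi$ on the operators $W(g)$ with $g\in\Gamma S$. Then $\bar\varphi$ is equally close to $\psi$ for $g\in S$, and Proposition \ref{prop:invariant} applies. The $W(g)$ span a dense subspace of $\mW$, so density follows.

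(iii) For $k\le m-k$ let $\omega^k$ be given by (ii) for the character of Lemma \ref{lem:chi0}. If $m=2k$, invariance is the required identity. If $k<m-k$, put $\omega^{m-k}\doteq\omega^k\circ\mW(\zeta)^{-1}$. This state is pure, and it is Hadamard because $\mW(\zeta)W(\rho)=W(\pm\ast\rho)$. The identity in degree $k$ holds by definition. The one in degree $m-k$ follows from the invariance of $\omega^k$ under $\theta=\zeta\circ\zeta$. In terms of GNS triples, the implementing unitary is $\pi^k(x)\Omega^k\mapsto\pi^{m-k}(\mW(\zeta)x)\Omega^{m-k}$.
\end{proof}

\subsection{Three examples}\label{sec:examples}

\emph{The Minkowski plane.} Let $\Sigma=\bR$ and $k=1$. Then $\fN=0$ and $\fT\simeq\Dyn$, while $\fG/\fT\simeq\bZ^2$ records two winding numbers. By \eqref{eq:sigmaiota}, an element orthogonal to $\fT$ has zero curvature and so vanishes. Thus $\fT$ has no symplectically orthogonal complement, and the decomposition of \cite{BCD} has no counterpart here. There is only one central character. By Theorem \ref{thm:main}, the pure duality invariant Hadamard states are dense among all duality invariant states.
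\vskip .5em

\emph{The Lorentz cylinder.} Let $\Sigma=\mathbb S^1$ and $k=1$. Then $\fN\simeq\bT^2$ consists of pairs of constants, and $\fR\simeq(\bZ/2)^2$ is its $2$-torsion subgroup. The four central characters record the parities of the two fluxes, which duality interchanges. All four carry pure Hadamard states. Invariant ones exist exactly when the two parities agree.
\vskip .5em

\emph{The Schwarzschild exterior.} Let $\Sigma=\bR\times\mathbb S^2$ and $k=2$. Then $\fG=\fT$ and $\fR=\fN\simeq\bT^2$. The continuous central characters are labelled by the magnetic and electric fluxes through the sphere, a pair in $\bZ^2$ on which duality acts by a quarter turn. Every pair is realized by a pure Hadamard state. A duality invariant one exists exactly when both fluxes vanish.

\end{document}
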